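\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[linesnumbered,lined,boxed,noend]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\reach}{R}
\DeclareMathOperator{\wreach}{W}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\peak}{peak}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\title{Tight Approximability of the Strong Coloring Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

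\begin{document}
\maketitle

\begin{abstract}
The (strong) $r$-coloring number $\col_r(G)$ of Kierstead and Yang interpolates between degeneracy and treewidth.
When $\col_r(G)=k$, the algorithms of Dvo\v{r}\'ak and of Breen-McKay, Lavallee, and Sullivan find a vertex order of value $O_r(k^r)$.
We determine the best possible exponent for every $r$: it is $\lfloor\log_2 r\rfloor+1$.
We give a deterministic polynomial-time algorithm which finds an order of value $r^{O(1)}k^{\lfloor\log_2 r\rfloor+1}$, and we prove that for each fixed $r\ge2$, achieving $o(k^{\lfloor\log_2 r\rfloor+1})$ is NP-hard.
The same algorithm is a constant-factor approximation when compared with the optimum at twice the radius: its order has value $O(r^4\col_{2r}(G))$.
No such linear guarantee is possible for a comparison radius of at most $3r/2-1$ unless P $=$ NP.
As further consequences, we compute a single order with $r$-coloring number $O(r^8\col_{2r}(G))$ for all $r$ simultaneously, and we show that the weak $r$-coloring number is $O(r^4\col_{4r}(G)\log n)$.
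\end{abstract}

\section{Introduction}
Kierstead and Yang~\cite{KY} introduced the \emph{generalized coloring numbers} in 2003, and Zhu~\cite{Zhu} showed that they characterize the classes of \emph{bounded expansion}.
They have since become a standard tool for algorithms on sparse graphs (see the survey~\cite{Sie}).
Such an algorithm typically starts from a vertex order in which each vertex reaches few others within a radius $r$, and its running time or approximation ratio depends on the quality of that order.
It is therefore important to know how good an order can be found efficiently.

In this work, we answer this question for the \emph{$r$-coloring number} $\col_r(G)$, also called the strong $r$-coloring number.
Write $k=\col_r(G)$.
Dvo\v{r}\'ak~\cite{Dvo} computed an order of value at most $(rk)^r$ by approximating the $r$-admissibility.
Breen-McKay, Lavallee, and Sullivan~\cite{BLS} improved the guarantee to $k(k-1)^{r-1}$ with a greedy algorithm.
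They also proved that deciding $\col_r(G)\le6$ is NP-hard for every $r\ge2$, which excludes ratios below $7/6$, and they asked whether a constant ratio is achievable.
Bonnet~\cite{Bon} recently ruled out constant ratios for treewidth, which is the case $r=n$.
For fixed $r$, the bounds above leave a gap between $7k/6$ and $k^r$.

In this paper, we close this gap up to a factor depending only on $r$.
We give a polynomial-time algorithm whose order $\sigma$ satisfies
\[
\col_r(G_\sigma)=O(r^4\log^2(2r))\cdot(k+1)^{\lfloor\log_2r\rfloor+1}
\]
(Theorem~\ref{thm:alg}).
We also show that for every fixed $r\ge2$, no polynomial-time algorithm guarantees $o(k^{\lfloor\log_2r\rfloor+1})$ unless P $=$ NP, and that allowing time $n^{f(k)}$ does not help (Corollary~\ref{cor:hard}).
Thus the greedy algorithm of~\cite{BLS} is optimal up to a constant for $r=2$, while its exponent is suboptimal for every $r\ge3$.
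The logarithm has the same origin in both directions.
In a tree of depth $r$, a vertex is too far from the leaves below its siblings only if the edge to its parent is longer than the depth of that parent.
Depths must then double at each branching, which leaves room for $\lfloor\log_2r\rfloor+1$ levels.

Next, we show that constant-factor approximation becomes possible if the radius is relaxed.
The same order satisfies
\[
\col_r(G_\sigma)=O(r^4)\cdot\col_{2r}(G).
\]
This form suits applications to bounded expansion, where the coloring numbers are bounded at every radius.
A constant-factor increase of the radius is necessary: for $\rho\le3r/2-1$, it is NP-hard to guarantee even $o(\col_\rho(G)^2)$ (Theorem~\ref{thm:hard}).

Finally, the algorithm has two structural consequences.
Van den Heuvel and Kierstead~\cite{HK} proved that every graph has one order whose $r$-coloring number is at most $(2^r+1)(\col_{2r}(G)+1)^{4r}$ for all $r$.
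We improve this to $O(r^8\col_{2r}(G))$ and find the order in polynomial time (Corollary~\ref{cor:uniform}).
We also prove $\wcol_r(G)=O(r^4\col_{4r}(G)\log n)$, a local version of the logarithmic bound on treedepth in terms of treewidth (Corollary~\ref{cor:weak}).

Several ingredients have precedents.
Our reduction follows~\cite{BLS} in using subdivided edges to control reachability.
Our algorithm promotes a vertex once it has been used often enough, which resembles the activation strategies of~\cite{KY,HK}.
Bounding the boundary of a ball by the reach of its last vertex is a familiar argument, used for instance in~\cite{Hic}.
A recent preprint~\cite{SM} relates strong coloring numbers to shallow minors.
We were unable to consult its full text, and it may overlap with our two structural consequences.
Our proofs use no outside result except the NP-completeness of a variant of SAT.

\section{Preliminaries}
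We use the left-to-right conventions of~\cite{BLS}.
Graphs have $n$ vertices and, to avoid trivialities, at least one edge.
We write $G_\sigma$ for a graph $G$ equipped with a total order $\sigma$ of its vertices, and we write $<$ for $<_\sigma$ when the order is clear.

\begin{definition}
A vertex $v$ \textbf{$r$-reaches} $u$ if $v<u$ and some $v$-$u$ path of length at most $r$ has all of its internal vertices before $v$.
It \textbf{weakly $r$-reaches} $u$ if $v<u$ and some such path has all of its internal vertices before $u$.
The sets of these vertices $u$ are $\reach_r(v,G_\sigma)$ and $\wreach_r(v,G_\sigma)$.
We set
\[
\col_r(G_\sigma)=\max_v|\reach_r(v,G_\sigma)|,\qquad \wcol_r(G_\sigma)=\max_v|\wreach_r(v,G_\sigma)|.
\]
The \textbf{$r$-coloring number} $\col_r(G)$ and the \textbf{weak $r$-coloring number} $\wcol_r(G)$ are the minima of these quantities over all orders $\sigma$.
\end{definition}

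Restricting an order to a subgraph does not enlarge any of these sets.
Since every walk contains a path with the same ends, we also have the following.

\begin{observation}\label{obs:walk}
If a walk of length at most $r$ starts at $y$ and contains a vertex greater than $y$, then the first such vertex on the walk belongs to $\reach_r(y,G_\sigma)$.
\end{observation}

Our reduction starts from the following problem, which is NP-complete by Theorem~2.1 of Tovey~\cite{Tov}.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textsc{Bounded SAT}\\
\textit{Input:} a CNF-formula $\varphi$ in which each clause has 2 or 3 variables and each variable occurs at most 3 times.\\
\textit{Problem:} is $\varphi$ satisfiable?
\end{minipage}}
\end{center}

\section{Computational Complexity}
We first turn satisfiability into a problem about orders.
We then build a graph in which any violated constraint of that problem forces a very large reach.

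\subsection{Avoiding Triples is NP-hard}
An order \emph{avoids} a triple $(x,y,z)$ of distinct elements if $x<y<z$ fails.

\begin{lemma}\label{lem:triples}
Given an instance $\varphi$ of \textsc{Bounded SAT}, we can construct in polynomial time a set $X$ and a set $\cC$ of triples such that $\varphi$ is satisfiable if and only if some order of $X$ avoids every triple in $\cC$.
Each element is the middle of at most three triples and the last of at most three triples.
\end{lemma}

\begin{proof}
Create an element $a_p$ for each literal $p$.
For each clause $c$ with literals $p_1,\dots,p_m$, create elements $e_{c,1},\dots,e_{c,m}$ and the triples
\[
(a_{\overline{p_i}},\,a_{p_i},\,e_{c,i})\quad\text{and}\quad(e_{c,i+1},\,e_{c,i},\,a_{p_i})\qquad(1\le i\le m),
\]
with indices taken modulo $m$.
The bounds on occurrences are immediate.

Suppose an order avoids all triples, and call $p$ true if $a_p<a_{\overline p}$.
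If $p_i$ is false, the first triple forces $e_{c,i}<a_{p_i}$, and then the second forces $e_{c,i}<e_{c,i+1}$.
This cannot hold for all $i$, so $c$ is satisfied.

Conversely, take a satisfying assignment.
List the elements $e_{c,i}$ of false literals, then the elements $a_p$, and then the elements $e_{c,i}$ of true literals.
Put $a_p<a_{\overline p}$ when $p$ is true, and put $e_{c,i}<e_{c,i+1}$ when both literals are false.
The latter is possible because each clause has a true literal.
If $p_i$ is true, then $a_{p_i}<a_{\overline{p_i}}$ and $a_{p_i}<e_{c,i}$.
If $p_i$ is false, then $e_{c,i}<a_{p_i}$ and $e_{c,i}<e_{c,i+1}$.
In either case both triples are avoided.
\end{proof}

\subsection{Improving the Exponent is NP-hard}
Fix integers $r$ and $\rho$ with $2\le r\le\rho\le3r/2-1$.
The main case is $\rho=r$.
For an integer $b\ge4$, set
\[
g=\rho-r+1,\qquad J=\lfloor\log_2(r/g)\rfloor+1\ge2,\qquad M=b^J.
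\]
Until the last step of the construction, edges have positive integer lengths and may be parallel.
The length of a path is the sum of its edge lengths, and reachability is defined accordingly.

A \emph{fan} is a complete $b$-ary tree of height $J$ in which level $i$ is at distance $d_i$ from the root, where $d_i=g(2^i-1)$ for $i<J$ and $d_J=r$.
It has $M$ \emph{leaves}, and we call the vertices on levels $1,\dots,J-1$ \emph{inner}.
Since $g2^{J-1}\le r$, every edge of a fan has length at least $g$.
The same will hold for all edges in Steps 1--3 below.
This gives two properties.
\begin{itemize}
\item[(F1)] A path of length $r$ cannot be extended to a longer path of length at most $\rho$.
\item[(F2)] Within a fan, a leaf is at distance at most $\rho$ only from its ancestors and its siblings.
\end{itemize}
Property (F1) holds because $r+g>\rho$.
For (F2), an inner vertex on level $i$ has distance at least $(d_i-d_{i-1})+(r-d_{i-1})=r+g$ from every leaf which is not below it.
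A path between leaves which are not siblings passes through such an inner vertex.

\begin{definition}\label{def:redux}
Given $\varphi$, take $X$ and $\cC$ from Lemma~\ref{lem:triples} and construct $G(\varphi)$ as follows.
\begin{enumerate}
\item
Start with the vertex set $X$.
For each triple $(x,y,z)\in\cC$, attach a new fan with root $y$ and leaves $f_1,\dots,f_M$.
Call the resulting forest $H_1$.
For this triple, record the \emph{arcs} $z\to f_1\to f_2\to\dots\to f_M$, and $w\to x$ for every inner vertex $w$ of the fan.
Arcs are not edges.
Each vertex is the tail of at most three arcs.

\item
For each vertex $w$ of $H_1$, grow a tree $A_w$ with root $w$, the \emph{amplifier} of $w$.
Generation $0$ is $\{w\}$.
For $0\le i<2J$, attach a new fan at every vertex of generation $i$, and let generation $i+1$ consist of the inner vertices of these fans.
For every arc $w\to w'$, join each vertex in generation $2J$ of $A_w$ to $w'$ by an edge of length $r$, called a \emph{link}.
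Call the resulting graph $H_2$, and let $Z$ be the set of leaves of all fans in amplifiers.

\item
For each $s\in Z$, take $M$ copies of $H_2$ which \emph{belong to} $s$.
Glue all $M|Z|$ copies together along $Z$.
Join each $s\in Z$ by an edge of length $r$ to every vertex outside $Z$ in the copies belonging to $s$.
Call the resulting graph $H_3$.

\item
Replace each edge of length $\ell\ge2$ by $M$ internally disjoint paths with $\ell$ edges each.
The result is the simple graph $G(\varphi)$.
\end{enumerate}
\end{definition}

For fixed $r$, the construction takes time polynomial in $b$ and $|\varphi|$.
Informally, Step~3 forces $Z$ to the end of the order, and Step~2 then forces every arc to point to the right.
After that, a violated triple makes its middle element reach $M$ leaves.
We begin with the forward direction.

\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, then $\col_\rho(G(\varphi))\le5\rho b$.
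\end{lemma}

\begin{proof}
In this proof, ``reaches'' means ``$\rho$-reaches''.
Take an order of $X$ which avoids every triple.
We extend it one step at a time.

\smallskip\noindent\emph{Step 1.}
Call the fan of $(x,y,z)$ \emph{forward} if $y<x$.
Otherwise call it \emph{backward}, and note that then $z<y$.
Begin the order with the inner vertices of the backward fans.
Then, for each $y\in X$ in turn, list the leaves of the backward fans at $y$, then $y$, and then the inner vertices of the forward fans at $y$.
End with the leaves of the forward fans.
Throughout, vertices are listed one fan at a time, with inner vertices in preorder and leaves in the order $f_1,\dots,f_M$.
Every arc points to the right in this order.

Root each component of $H_1$ at its vertex in $X$, and suppose that $v$ reaches $u\notin X$.
We claim that the parent $x$ of $u$ is $v$ or an ancestor of $v$.
First let $u$ be inner.
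If the claim fails, then $x$ is an inner vertex in the interior of the $v$-$u$ path, so $x<v<u$.
But $x$ and its inner descendants form an interval of the order, so $v$ is a descendant of $x$, a contradiction.
Now let $u$ be a leaf.
By (F1) and (F2), $v$ is a sibling or an ancestor of $u$.
If $v$ is an ancestor other than $x$, then the next vertex of the path is an inner child of $v$ which precedes $v$.
This only happens when $v$ is the root of a backward fan, and in that case $u<v$.
The claim follows, so each vertex reaches at most $1+(J+2)b$ vertices in $H_1$.

\smallskip\noindent\emph{Step 2.}
Insert the vertices of $A_w-w-Z$ immediately after $w$, in preorder.
At each vertex $x$, this preorder visits the children in the fan rooted at $x$ \emph{before} the children in the fan where $x$ is inner.
Put $Z$ at the end.
By (F1), a path of length at most $\rho$ which contains a link has no other edge.
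Since arcs point to the right, links add at most 3 to the reach of any vertex, and we may now ignore them.

Let $v\in A_w-Z$.
A path from $v$ into $A_{w'}-w'$ with $w'\ne w$ passes through $w'$.
If $w'<v$, then all of $A_{w'}-Z$ precedes $v$, while $A_{w'}\cap Z$ is too far from $v$ by (F1).
Hence every vertex that $v$ reaches outside $A_w$ lies in $H_1$, and it is also reached by $w$ in $H_1$.

Inside $A_w$, we claim that $v$ only reaches children of $v$ and of its ancestors.
For vertices outside $Z$, this follows from the preorder as in Step~1.
Suppose $v$ reaches a leaf $s$ of a fan $F$, and let $x$ be the first vertex of $F$ on the $v$-$s$ path.
If $x$ is the root of $F$, then $v=x$ by (F1), and the path is blocked by a child of $v$.
So $x$ is inner, and either $v=x$ or $v$ descends from $x$ through the fan rooted at $x$.
By (F2), $x$ is an ancestor of $s$.
The children of $x$ in $F$ come after $v$, so $s$ must be one of them.
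This proves the claim.
Each vertex has at most $2b$ children in $A_w$, and only $v$ and its nearest $\rho-1$ ancestors are relevant.
Thus $v$ reaches at most $2\rho b$ vertices of $A_w$.

Finally, a path between vertices of $Z$ in different fans passes through the root of one of those two fans.
By (F1) and (F2), two vertices of $Z$ at distance at most $\rho$ in $H_2$ are therefore siblings.

\smallskip\noindent\emph{Step 3.}
List the copies of $H_2-Z$ one after another, and put $Z$ at the end.
A vertex outside $Z$ cannot pass through $Z$, so by (F1) it reaches only one additional vertex.
A path of length at most $\rho$ between vertices of $Z$ uses no new edge, and it splits at $Z$ into subpaths within single copies of $H_2$.
Hence vertices of $Z$ only reach their siblings.
Every reach in $H_3$ is thus at most $(2\rho+J+2)b+5\le5\rho b$.

\smallskip\noindent\emph{Step 4.}
Put the subdivision vertices first.
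Each of them reaches at most two vertices, and all other vertices have the same reach as in $H_3$.
\end{proof}

The reverse direction undoes the four steps in the opposite order.

\begin{lemma}\label{lem:no}
If $\col_r(G(\varphi))<M/2$, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
In this proof, ``reaches'' means ``$r$-reaches''.
Fix an order in which each vertex reaches fewer than $M/2$ others.

Suppose $v$ reaches $u$ in the restriction of this order to $H_3$, and follow a witnessing path from $v$ edge by edge.
Each subdivided edge has a replacement path whose internal vertices all precede $v$.
Indeed, at the first edge for which this fails, $v$ would reach a vertex on each of the $M$ replacement paths in $G(\varphi)$.
Thus $v$ reaches $u$ in $G(\varphi)$, and all reaches in $H_3$ are below $M/2$.

Let $s$ be the first vertex of $Z$.
It reaches every later vertex outside $Z$ in the $M$ copies belonging to it.
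In one of these copies, all vertices outside $Z$ therefore precede $s$.
We obtain an order of $H_2$ which ends with $Z$ and has all reaches below $M/2$.

Consider a fan with root $v$ in an amplifier.
If a child of $v$ in this fan and all of its inner descendants in the fan precede $v$, then $v$ reaches the $M/b$ leaves below that child.
This holds for fewer than $b/2$ children, so more than $b/2$ inner vertices of the fan come after $v$.
By induction, at least $(b/2)^{2J}\ge M$ vertices in generation $2J$ of $A_w$ come after $w$.
If some arc $w\to w'$ had $w'<w$, then $w'$ would reach all of them along links.
Hence every arc points to the right.

Now suppose that a triple satisfies $x<y<z$.
The inner vertices of its fan precede $x$, and the leaves follow $z$.
Then $y$ reaches all $M$ leaves, a contradiction.
The order of $X$ thus avoids every triple, and Lemma~\ref{lem:triples} applies.
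\end{proof}

Lemmas~\ref{lem:yes} and~\ref{lem:no} give the hardness result.

\begin{theorem}\label{thm:hard}
Let $2\le r\le\rho\le3r/2-1$ and $J=\lfloor\log_2\frac{r}{\rho-r+1}\rfloor+1$.
For every fixed integer $b>10\rho$, it is NP-hard to distinguish graphs with $\col_\rho(G)\le5\rho b$ from graphs with $\col_r(G)\ge b^J/2$.
\end{theorem}

\begin{corollary}\label{cor:hard}
Fix $r\ge2$, let $h(k)=o(k^{\lfloor\log_2r\rfloor+1})$, and let $f$ be any function.
Unless P $=$ NP, no algorithm running in time $n^{f(k)}$ finds an order with $\col_r(G_\sigma)\le h(k)$ for every graph $G$, where $k=\col_r(G)$.
\end{corollary}

\begin{proof}
Take $\rho=r$, and fix $b>10r$ so large that $h(k)<b^J/2$ for all $k\le5rb$.
Run the algorithm for $n^{\max_{k\le5rb}f(k)}$ steps, and accept if it returns an order with $\col_r(G_\sigma)<b^J/2$.
This distinguishes the two cases of Theorem~\ref{thm:hard} in polynomial time.
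\end{proof}

\section{Approximating the Strong Coloring Numbers}
In this section, we give an algorithm which matches Corollary~\ref{cor:hard}.
It either finds a good order or exhibits a dense family of short paths.
We then show that a dense family forces the coloring numbers to be large.

\begin{definition}
An \textbf{$(r,K)$-family} on $T\subseteq V(G)$ is a set of paths with lengths between $1$ and $r$ and with both ends in $T$, such that no two paths have the same pair of ends and each vertex of $G$ is an internal vertex of at most $K$ paths.
\end{definition}

\subsection{The Algorithm}
Algorithm~\ref{alg:main} maintains a \emph{level} $\lambda(v)$ for each vertex.
Let $T_j=\{v:\lambda(v)\ge j\}$.
A \emph{$j$-path} is a path of length between $1$ and $r$ in which one end has level exactly $j$, the other end has level at least $j$, and all internal vertices have level at most $j$.
Both notions refer to the current levels.

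\begin{algorithm}[ht]
\SetKwInOut{Input}{input}
\SetKwInOut{Output}{output}
\Input{a graph $G$ and positive integers $r$ and $K$.}
\Output{an order $\sigma$ with $\col_r(G_\sigma)<K$, or failure.}
\BlankLine
$\lambda(v)\leftarrow0$ for all $v$, and $\cP_j\leftarrow\emptyset$ for all $j\ge0$\;
\While{for some $j$, there is a $j$-path $P$ whose ends are not the two ends of a path in $\cP_j$}{
  add $P$ to $\cP_j$\;
  \lIf{$|\cP_j|>K|T_j|/(4(r+1))$}{\Return failure}
  \For{$v\in P$ with $\lambda(v)\le j$}{
    \lIf{$v$ lies on $K$ paths of $\cP_j$}{$\lambda(v)\leftarrow j+1$}
  }
}
\Return any order $\sigma$ by nondecreasing level\;
\caption{LevelOrder($G,r,K$)}
\label{alg:main}
\end{algorithm}

\begin{lemma}\label{lem:alg}
Algorithm~\ref{alg:main} runs in time polynomial in $n$ and $K$.
If it fails, then $G$ has an $(r,K)$-family with more than $K|T|/(4(r+1))$ paths on some set $T$.
Otherwise, $\col_r(G_\sigma)<K$ and all levels are at most $\log_2n$.
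\end{lemma}

\begin{proof}
Levels never decrease.
After each completed iteration, the following holds for all $j$:
\begin{equation}\label{eq:inv}
\text{every vertex of level at most $j$ lies on fewer than $K$ paths of $\cP_j$.}
\end{equation}
The internal vertices of a $j$-path have level at most $j$, so $\cP_j$ is always an $(r,K)$-family on $T_j$.
This proves the statement about failure.

Let $t_j=|T_j|$ after a completed iteration.
A vertex of level exactly $j+1$ lies on at least $K$ paths of $\cP_j$.
Therefore
\begin{equation}\label{eq:levels}
t_{j+1}-t_{j+2}\le\frac{(r+1)|\cP_j|}{K}\le\frac{t_j}{4}.
\end{equation}
We claim that $t_{j+1}\le t_j/2$ for all $j$.
This holds for large $j$, since then $t_{j+1}=0$.
If it holds for $j+1$, then~\eqref{eq:levels} gives $t_{j+1}\le t_j/4+t_{j+1}/2$, so it holds for $j$.
Hence levels are at most $\log_2n$, and $\sum_j|\cP_j|\le Kn$.
Each iteration adds a path, which can be found by a breadth-first search from each vertex $v$ through vertices of level at most $\lambda(v)$.
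This bounds the running time.

Finally, suppose an order is returned, and let $v$ have level $j$.
A path witnessing $u\in\reach_r(v,G_\sigma)$ is a $j$-path, so $u$ and $v$ are the ends of a path in $\cP_j$.
By~\eqref{eq:inv}, there are fewer than $K$ such vertices $u$.
\end{proof}

\subsection{Path Families are Sparse}
Throughout this subsection, fix an $(r,K)$-family $\cP$ on a set $T$ of size $t$.
Also fix a radius $\rho\in\{r,2r\}$ and an order $\pi$ which is optimal for $\col_\rho(G)$.
All comparisons refer to $\pi$.
Set
\[
k=\col_\rho(G)+1,\qquad S(y)=\{y\}\cup\reach_\rho(y,G_\pi),
\]
so that $|S(y)|\le k$.
Let $\peak(P)$ be the greatest vertex of a path $P$, and let $\dist_P$ denote distance along $P$.

\begin{definition}\label{def:bundle}
A \textbf{bundle} is a nonempty set $B\subseteq\cP$ together with two vertices, its \textbf{origin} and its \textbf{root}.
The origin is an end of every path in $B$, and we traverse these paths starting from it.
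The root lies on every $P\in B$ between the origin and $\peak(P)$, inclusive.

Let $\alpha\ge0$ be an integer and let $\delta>0$.
For $P\in B$, let $m(P)$ be the greatest vertex among the root and the next $\alpha$ vertices of $P$ (or as many as exist).
We \textbf{classify $B$ with parameters $(\alpha,\delta)$} as follows.
If $|B|<\delta$, all its paths are \textbf{discarded}.
Otherwise, the \textbf{pivot} $y$ of $B$ is the $\lceil\delta\rceil$-th greatest of the values $m(P)$, counted with multiplicity, and $P\in B$ is
\begin{itemize}
\item \textbf{discarded} if $y<m(P)$,
\item \textbf{cut} if $m(P)\le y<\peak(P)$, and
\item \textbf{low} if $\peak(P)\le y$.
\end{itemize}
\end{definition}

Fewer than $\delta$ paths of each bundle are discarded.
The pivot $y$ has two properties.
\begin{itemize}
\item[(P1)] There is a walk of length at most $\alpha$ from $y$ to the root on which no vertex exceeds $y$.
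\item[(P2)] At least $\delta$ paths of $B$ contain a vertex $\ge y$ at most $\alpha$ steps after the root.
\end{itemize}
Cut paths can be regrouped into a few bundles with deeper roots.

\begin{lemma}\label{lem:cut}
Classify a bundle with root $x$ using parameters $(\alpha,\delta)$.
Any set of cut paths $P$ satisfying $\alpha+\dist_P(x,\peak(P))\le\rho$ can be partitioned into at most $k$ bundles with the same origin, whose roots lie at least $\alpha+1$ steps after $x$ on each of their paths.
\end{lemma}

\begin{proof}
Let $y$ be the pivot, and let $x_P$ be the first vertex after $x$ on $P$ which exceeds $y$.
Since $P$ is cut, $x_P$ exists, is more than $\alpha$ steps after $x$, and is not beyond the peak.
By (P1) and Observation~\ref{obs:walk}, $x_P\in S(y)$.
Group the paths by $x_P$, and use this vertex as the new root.
\end{proof}

The next lemma shows that few paths are low when seen from both ends.
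It is the only place where we use the bound $K$ on internal vertices.

\begin{lemma}\label{lem:trap}
Let $\cA$ and $\cB$ be collections of bundles, classified with parameters $(\alpha,\delta_A)$ and $(\beta,\delta_B)$ respectively, where $2k\le\delta_A,\delta_B\le K$.
Call a path $P$ \emph{trapped} if it is low in bundles $A\in\cA$ and $B\in\cB$ whose origins are the two different ends of $P$ and whose roots $x_A,x_B$ satisfy $\alpha+\dist_P(x_A,x_B)+\beta\le\rho$.
The number of trapped paths is at most
\[
5kK\left(\frac{|\cA|}{\delta_B}+\frac{|\cB|}{\delta_A}\right).
\]
\end{lemma}

\begin{proof}
For each trapped path, fix such a pair $A,B$, and let $y_A,y_B$ be their pivots.
Assign the path to $A$ if $y_A\le y_B$, and to $B$ otherwise.
By symmetry, it suffices to show that at most $5kK/\delta_B$ paths are assigned to a fixed $A\in\cA$.
These paths have distinct ends opposite the origin of $A$, so their bundles $B$ have distinct origins.

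Consider one such path $P$ and its bundle $B$.
Walk from $y_A$ to $x_A$ using (P1), and then along $P$ to $x_B$.
No vertex of this walk exceeds $y_A$, because $P$ is low in $A$.
By (P2), there are at least $\delta_B$ paths of $B$ along which we can continue for at most $\beta$ steps to a vertex $\ge y_B\ge y_A$.
The total length is at most $\rho$.
By Observation~\ref{obs:walk}, each of these paths of $B$ meets $S(y_A)$.

At most $k$ of the bundles $B$ have their origin in $S(y_A)$.
In each of the others, at most $k$ paths have their opposite end in $S(y_A)$, so at least $\delta_B-k\ge\delta_B/2$ paths have an internal vertex in $S(y_A)$.
At most $kK$ paths of $\cP$ have an internal vertex in $S(y_A)$.
Each of them lies in at most two of the bundles $B$, since the origins are distinct.
The number of paths assigned to $A$ is therefore at most $k+4kK/\delta_B\le5kK/\delta_B$.
\end{proof}

At radius $2r$, one application of Lemma~\ref{lem:trap} for each position of the peak is enough.

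\begin{lemma}\label{lem:double}
If $k=\col_{2r}(G)+1$ and $K\ge4k$, then $|\cP|\le12rt\sqrt{kK}$.
\end{lemma}

\begin{proof}
Take $\rho=2r$ and $\delta=\sqrt{kK}$, so that $2k\le\delta\le K$.
Orient each path so that its peak is at distance $i\le r/2$ from its first end.
There are at most $r$ values of $i$, and we count the paths for each value separately.
Bundle them by their first ends, and also by their last ends, with each root equal to the origin.
Classify the former bundles with $(i,\delta)$ and the latter with $(r-i,\delta)$.
In both cases $m(P)=\peak(P)$, so no path is cut.
Each path is thus discarded or trapped, which accounts for at most $2\delta t+10kKt/\delta=12\delta t$ paths.
\end{proof}

At radius $r$, we must shorten the paths before we can trap them.
We keep one end of each path fixed and repeatedly move the root at the other end.
The length saved by the earlier moves lets the next move go twice as far.

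\begin{lemma}\label{lem:exact}
Let $k=\col_r(G)+1$ and $J=\lfloor\log_2r\rfloor+1$.
If $K\ge4k^J$, then $|\cP|\le11rJt\sqrt{k^JK}$.
\end{lemma}

\begin{proof}
Take $\rho=r$ and $\delta=\sqrt{k^JK}$, so that $2k^J\le\delta\le K$.
Note that $r\le2^J-1$.

\smallskip\noindent\emph{Choosing the fixed end.}
For $v\in T$, let $B_v$ be the bundle of all paths with end $v$, with origin and root $v$ (if there are any such paths).
Classify each $B_v$ with $(\beta,\delta)$ for every $\beta\in\{0,\dots,r\}$.
Set aside all paths which are discarded in at least one of these classifications.
There are at most $(r+1)\delta t$ of them.
The bundles $B_v$ and their classifications remain unchanged.

For a remaining path $P$ with end $v$, let $q_v(P)$ be the least $\beta$ for which $P$ is low in $B_v$.
A path cannot be cut once $\beta\ge\dist_P(v,\peak(P))$, so
\begin{equation}\label{eq:q}
q_v(P)\le\dist_P(v,\peak(P)).
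\end{equation}
For every $\beta<q_v(P)$, the path is cut in $B_v$.

Name the ends of $P$ as the \emph{fixed end} $u$ and the \emph{moving end} $v$, so that $q_u(P)\le q_v(P)$.
Call $P$ \emph{tied} if equality holds, and \emph{strict} otherwise.
For a tied path, choose the names so that $\dist_P(v,\peak(P))\le r/2$.
Group the paths into classes according to the value $q=q_u(P)$ and whether they are tied.
By~\eqref{eq:q}, strict classes have $0\le q\le(r-1)/2$, and tied classes have $q\le r/2$.
Tied classes also have $q\ge1$, because a value of $0$ means that the corresponding end is the peak.
There are thus at most $r$ classes.
We show that each has at most $(11J-10)\delta t$ paths.

\smallskip\noindent\emph{Moving the root.}
Fix a class, and define
\[
D_i=\begin{cases}2^i+q-1&\text{if the class is strict,}\\2^{i-1}+q-1&\text{if the class is tied.}\end{cases}
\]
Then $D_i\ge q$ for $i\ge1$, and $D_{i+1}=D_i+(D_i-q)+1$.
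For $i=1,\dots,J$, we construct a collection $\cA_i$ of at most $k^it$ bundles of paths from the class.
The origin of each bundle is the moving end of its paths, and the root is at least $D_i$ steps after the origin on each of them.

To construct $\cA_1$, let $\alpha_0=D_1-1$, which equals $q$ in a strict class and $q-1$ in a tied class.
Every path $P$ of the class has $0\le\alpha_0<q_v(P)$, so it is cut in $B_v$ with parameters $(\alpha_0,\delta)$.
By~\eqref{eq:q}, $\alpha_0\le q\le\dist_P(u,\peak(P))$, and hence $\alpha_0+\dist_P(v,\peak(P))\le r$.
Lemma~\ref{lem:cut} now partitions the entire class into a suitable collection $\cA_1$.

Given $\cA_i$ with $1\le i<J$, classify its bundles with parameters
\[
\alpha_i=D_i-q,\qquad\delta_i=\delta/k^i\ge2k.
\]
At most $\delta t$ paths are discarded.
Any path $P$ in a bundle with root $x$ satisfies
\begin{equation}\label{eq:slack}
\alpha_i+\dist_P(x,u)+q\le(D_i-q)+(r-D_i)+q=r,
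\end{equation}
where $u$ is its fixed end.
Moreover, $P$ is low in $B_u$ with parameters $(q,\delta)$.
Every path which is low in $\cA_i$ is therefore trapped between $\cA_i$ and $\{B_u:u\in T\}$.
By Lemma~\ref{lem:trap}, the number of these paths is at most
\[
5kK\left(\frac{k^it}{\delta}+\frac{t}{\delta_i}\right)=\frac{10k^{i+1}Kt}{\delta}\le10\delta t.
\]
The other paths are cut.
Their peaks lie between $x$ and $u$, so~\eqref{eq:slack} lets us apply Lemma~\ref{lem:cut}.
This gives $\cA_{i+1}$, whose roots are at least $D_i+\alpha_i+1=D_{i+1}$ steps after their origins.
In total, at most $11(J-1)\delta t$ paths of the class do not appear in $\cA_J$.

\smallskip\noindent\emph{The last collection.}
In a tied class, $D_J\ge2^{J-1}>r/2$.
A root is never beyond the peak, which is within $r/2$ steps of the moving end, so $\cA_J$ is empty.
In a strict class, $D_J\ge2^J-1\ge r$.
The root of a bundle in $\cA_J$ is then the fixed end of all its paths, so the bundle has only one path.
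In either case, $\cA_J$ contains at most $k^Jt\le\delta t$ paths.
Summing over the classes gives
\[
|\cP|\le(r+1)\delta t+r(11J-10)\delta t\le11rJ\delta t.\qedhere
\]
\end{proof}

\subsection{The Approximation Guarantees}
Combining the two density bounds with Lemma~\ref{lem:alg} proves the main result.

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm which, given $G$ and $r\ge1$, computes in time $n^{O(1)}$ an order $\sigma$ satisfying both
\begin{align*}
\col_r(G_\sigma)&<\bigl(44r(r+1)J\bigr)^2\,\bigl(\col_r(G)+1\bigr)^J,\qquad\text{where }J=\lfloor\log_2r\rfloor+1,\\
\col_r(G_\sigma)&<\bigl(48r(r+1)\bigr)^2\,\bigl(\col_{2r}(G)+1\bigr).
\end{align*}
The exponent in the running time does not depend on $r$.
\end{theorem}

\begin{proof}
We may assume $r\le n$.
Run Algorithm~\ref{alg:main} for $K=1,2,\dots$ until it succeeds.
A family on $T$ has at most $n|T|/2$ paths, so the algorithm succeeds by the time $K=2(r+1)n$.
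If $K$ equals either right-hand side, then Lemma~\ref{lem:exact} or Lemma~\ref{lem:double} shows that every $(r,K)$-family on any set $T$ has at most $K|T|/(4(r+1))$ paths.
By Lemma~\ref{lem:alg}, the first successful $K$ is at most both right-hand sides, and the returned order has $\col_r(G_\sigma)<K$.
\end{proof}

Several radii can share the same levels, which gives a uniform order.

\begin{corollary}\label{cor:uniform}
We can compute in polynomial time an order $\sigma$ such that $\col_r(G_\sigma)=O(r^8\col_{2r}(G))$ for all $r\ge1$.
\end{corollary}

\begin{proof}
It suffices to consider $r\le n$.
Run Algorithm~\ref{alg:main} with a single level function, but with a separate threshold $K_r$ and separate families $\cP_{j,r}$ for each radius $r$.
Continue as long as some radius has a path to add.
Declare failure at radius $r$ if
\[
|\cP_{j,r}|>\frac{K_r|T_j|}{4r(r+1)^2}.
\]
Start with all $K_r=1$, and after a failure at radius $r$, increase $K_r$ by one and restart.

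Invariant~\eqref{eq:inv} holds for each radius.
The bound~\eqref{eq:levels} becomes
\[
t_{j+1}-t_{j+2}\le\sum_r\frac{(r+1)|\cP_{j,r}|}{K_r}\le\frac{t_j}{4}\sum_r\frac1{r(r+1)}\le\frac{t_j}{4}.
\]
The proof of Lemma~\ref{lem:alg} therefore applies, and a successful run has $\col_r(G_\sigma)<K_r$ for every $r$.
By Lemma~\ref{lem:double}, $K_r$ never exceeds $(48r^2(r+1)^2)^2(\col_{2r}(G)+1)$, which also bounds the number of restarts by a polynomial in $n$.
\end{proof}

Since there are only logarithmically many levels, we also obtain a bound on the weak coloring numbers.

\begin{corollary}\label{cor:weak}
Given $G$ and $r$, we can compute in polynomial time an order $\sigma$ such that $\wcol_r(G_\sigma)=O(r^4\col_{4r}(G)\log n)$.
\end{corollary}

\begin{proof}
Run Algorithm~\ref{alg:main} at radius $2r$ with the least successful $K$.
As in Theorem~\ref{thm:alg}, $K=O(r^4\col_{4r}(G))$.
Let $u$ and $u'$ be distinct vertices of $\wreach_r(v,G_\sigma)$ with the same level $j$.
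All vertices on their witnessing paths have level at most $j$, so the union of these paths contains a $j$-path between $u$ and $u'$.
Thus $u$ and $u'$ are the ends of a path in $\cP_j$.
By~\eqref{eq:inv}, $\wreach_r(v,G_\sigma)$ has at most $K$ vertices on each of the at most $1+\log_2n$ levels.
\end{proof}

\section{Conclusion}
We determined the approximability of the $r$-coloring number for every fixed $r$, up to a constant factor.
An order of value $O_r(k^{\lfloor\log_2r\rfloor+1})$ can be found in polynomial time, and for $r\ge2$ any asymptotic improvement implies P $=$ NP.
Comparing against the optimum at radius $2r$ lowers the exponent to $1$.

Several questions remain.
We do not know the least radius at which a linear guarantee becomes possible, only that it is greater than $3r/2-1$ (unless P $=$ NP) and at most $2r$.
We have not tried to optimize the running time or the polynomial dependence on $r$, and both would matter in practice.
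Finally, Corollary~\ref{cor:weak} approximates $\wcol_r(G)$ within a factor $O(r^4\log n)$ of $\wcol_{4r}(G)$.
It would be interesting to remove the factor $\log n$ from this comparison.

\end{document}
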